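\documentclass{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Stabilizer entropy determines the partial order of finite quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ubiquity of the stabilizer entropy $M_\alpha$ is studied under arbitrary isometries between quantum systems $\Sigma(F)$, $\Sigma(G)$ with positions in finite Abelian groups. For every $\alpha>0$, an isometry which preserves $M_\alpha$ is shown to exist if and only if $F$ is isomorphic to a subgroup of $G$. Such an isometry is a Clifford embedding, unless $\alpha=2$ and $F$ has exponent $4$. For ${\mathbb Z}(4)$ there is exactly one further class. A sharp bound on the mean stabilizer purity of a subspace is also proved, with a remainder which controls its distance from the stabilizer codes. For systems with variables in ${\mathbb Z}(m)$ and ${\mathbb Z}(n)$, no embedding lowers the mean linear stabilizer entropy. This mean can be preserved if and only if $m|n$, or $m=3$ and $4|n$.
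\end{abstract}

\maketitle

\section{Introduction}

When a family of maps preserves a quantity, we can ask whether any other maps preserve it, and how it changes under those that do not. We study both questions for embeddings of finite quantum systems.

Vourdas \cite{V} ordered the systems $\Sigma(n)$ with variables in ${\mathbb Z}(n)$, using a specific embedding of $\Sigma(m)$ into $\Sigma(n)$ for $m|n$. He called a quantity ubiquitous if these embeddings preserve it. His examples are the von Neumann entropy, several entanglement quantities and, in odd dimensions, the Wigner and Weyl functions. The theory was developed further in \cite{V2,V3}. In this approach the order is chosen first. The von Neumann entropy cannot single it out, because every isometry preserves that entropy, whether or not $m|n$.

We show that the R\'enyi entropy of the Weyl function does single out the order. This quantity is the stabilizer entropy $M_\alpha$ \cite{LOH,WL}. The closest earlier work is by Cepollaro, Cuffaro, Weiss, Cusumano, Hamma and Lloyd \cite{C}, on the average change of the linear stabilizer entropy under an embedding (the `magic gap'). They derived a formula for the gap, proved that it is zero or negative for certain stabilizer codes, and searched for the optimal subspaces numerically. For qubits, Yashin and Elovenkova \cite{YE} proved that isometries which preserve stabilizer states are Clifford, and they note that this extends to prime local dimension. Cuffaro and Weiss \cite{CW} characterized Clifford unitaries by the stabilizer entropy of their Choi states, which involves a reference system.

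Our results are converses to the sufficient conditions in \cite{V,C}. They allow composite dimensions, unrelated groups in the two systems, and arbitrary isometries.
\begin{itemize}
\item
If an isometry preserves $M_\alpha$ for a single value of $\alpha$, then the small group embeds in the large one. Outside one exceptional case, the isometry is a Clifford embedding (proposition \ref{rigid}). The partial order and the divisor topology of \cite{V} therefore follow from ubiquity.
\item
The mean stabilizer purity of every subspace obeys an explicit bound, which only stabilizer codes can attain, and subspaces which nearly attain it are near a code (proposition \ref{bound}).
\item
For all the systems $\Sigma(n)$ of \cite{V}, the average gap is non-negative, and we find all pairs of dimensions in which it can vanish (proposition \ref{cyclic}).
\end{itemize}
The last two results solve the minimization problem of \cite{C} whenever $m|n$ and the large group is cyclic, or has odd order, or has order a power of $2$.

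Section 2 contains the matrix inequalities that we need. Section 3 introduces the systems $\Sigma(G)$, and section 4 their Clifford embeddings. Ubiquity on average is studied in section 5, and ubiquity for every state in section 6. Section 7 gives the consequences for order and topology, and section 8 discusses the results.

\section{Matrices}

\begin{notation}
\mbox{}
\begin{itemize}
\item[(1)]
$\|X\|_2^2=\Tr(X^\dagger X)$, and $\propto$ denotes equality up to a phase factor.
\item[(2)]
${\mathbb E}$ is the average over unit vectors $f$, with the unitarily invariant measure.
\item[(3)]
For an $m\times m$ contraction $B$ (i.e., $BB^\dagger\le{\bf 1}$),
\begin{equation}
x=|\Tr B|;\quad y=\Tr(BB^\dagger);\quad z=|\Tr B^2|;\quad \delta=m-y;\quad \kappa=z^2-2y\delta .
\end{equation}
Note that $x\le m$ and $z\le y\le m$.
\end{itemize}
\end{notation}

The average of $(\ket f\bra f)^{\otimes4}$ is the sum of the $24$ permutation operators, divided by $(m)_4=m(m+1)(m+2)(m+3)$. Its trace against $B\otimes B\otimes B^\dagger\otimes B^\dagger$ gives
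\begin{align}\label{24}
(m)_4\,{\mathbb E}|\bra fB\ket f|^4={}&x^4+2\re[\Tr(B^2)(\Tr B^\dagger)^2]+4x^2y+z^2+2y^2\nonumber\\
&+8\re[\Tr(B^2B^\dagger)\Tr B^\dagger]+4\Tr(B^2B^{\dagger2})+2\Tr[(BB^\dagger)^2].
\end{align}

\begin{lemma}\label{mat}
Let $B$ be an $m\times m$ contraction.
\begin{itemize}
\item[(1)]
We have
\begin{equation}\label{point}
(m)_4\,{\mathbb E}|\bra fB\ket f|^4\le(m^2+6m+8)x^2+(2m+6)y-x^2(m^2-x^2)+\kappa .
\end{equation}
Equality holds if $B$ is unitary and either scalar or traceless.
\item[(2)]
$\kappa\le y(3y-2m)\le my$.
\item[(3)]
If $B$ is the compression $\Pi D\Pi$ of a unitary $D$ to the range of a projector $\Pi$, then $\kappa\le|\Tr(\Pi D^2)|^2$.
\item[(4)]
If $m=3$, then $\kappa\le x^2(10-x^2)$. Equality requires $x=0$ or $z=3$.
\end{itemize}
\end{lemma}
\begin{proof}
\mbox{}
\begin{itemize}
\item[(1)]
Let $R={\bf 1}-BB^\dagger\ge0$ and $\eta=\Tr(B^\dagger RB)=y-\Tr[(BB^\dagger)^2]\ge0$. Then $\Tr(B^2B^\dagger)=\Tr B-\Tr(BR)$, and
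\[
|\Tr(BR)|\le\|R^{1/2}B\|_2\|R^{1/2}\|_2=\sqrt{\eta\delta}.
\]
Therefore
\[
8\re[\Tr(B^2B^\dagger)\Tr B^\dagger]\le8x^2+8x\sqrt{\eta\delta}\le8x^2+4\delta x^2+4\eta .
\]
By the Cauchy-Schwarz inequality, $\Tr(B^2B^{\dagger2})=\Tr(B^\dagger B\,BB^\dagger)\le y-\eta$. So the last two terms of Eq.(\ref{24}) are together at most $6y-6\eta$. The second term is at most $2mx^2$. Also $4x^2y=4mx^2-4\delta x^2$ and $z^2+2y^2=\kappa+2my$. The sum of these estimates is the right hand side of Eq.(\ref{point}) minus $2\eta$. In the two stated cases $\eta=\delta=0$, and every step is an equality.
\item[(2)]
This follows from $z\le y\le m$.
\item[(3)]
We have $\Tr(\Pi D^2)=\Tr B^2+\Tr[\Pi D({\bf 1}-\Pi)D\Pi]$. The modulus of the last term is at most $\|\Pi D({\bf 1}-\Pi)\|_2\|({\bf 1}-\Pi)D\Pi\|_2=\delta$. Hence $|\Tr(\Pi D^2)|^2\ge z^2-2z\delta\ge\kappa$.
\item[(4)]
For $y<2$, part (2) gives $\kappa\le0$ and the claim follows. Let $y\ge2$ and
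\[
\xi=\Tr({\rm adj}\,B)=\tfrac12[(\Tr B)^2-\Tr B^2],
\]
so that $|z-x^2|\le2|\xi|$. Let $\sigma_i$ be the singular values of $B$. In the identity ${\rm adj}\,B=(\det B)B^\dagger+({\rm adj}\,B)R$, the last matrix has singular values $\sigma_j\sigma_k(1-\sigma_i^2)$, where $\{i,j,k\}=\{1,2,3\}$. Thus
\begin{align*}
|\xi|^2&\le\Big[\sigma_1\sigma_2\sigma_3\,x+\sum_i\sigma_j\sigma_k(1-\sigma_i^2)\Big]^2\\
&\le(x^2+\delta)\Big[\sigma_1^2\sigma_2^2\sigma_3^2+\sum_i\sigma_j^2\sigma_k^2(1-\sigma_i^2)\Big]\le x^2+\delta .
\end{align*}
The last step holds because the bracket is part of the expansion of $\prod_i[\sigma_i^2+(1-\sigma_i^2)]=1$. Finally,
\[
\kappa\le(z-x^2)^2+2zx^2-x^4-4\delta\le x^2(4+2z-x^2),
\]
and $z\le3$.
\end{itemize}
\end{proof}

\section{The quantum system $\Sigma(G)$ with positions in a finite Abelian group}

Throughout, $G$ and $F$ are Abelian groups of orders $n$ and $m$, and $r(G)$ is the number of solutions of $2g=0$ in $G$. The Hilbert space $H(G)$ of $\Sigma(G)$ has an orthonormal basis of position states $\ket g$, $g\in G$. The system $\Sigma(n)$ corresponds to $G={\mathbb Z}(n)$, and $k$ qubits to $G={\mathbb Z}(2)^k$.

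The phase space is $V(G)=G\times\widehat G$, where $\widehat G\cong G$ is the group of characters. For $a=(g,\chi)$, the displacement operator is
\begin{equation}
D_a=Z(\chi)X(g);\quad X(g)\ket{g'}=\ket{g+g'};\quad Z(\chi)\ket{g'}=\chi(g')\ket{g'}.
\end{equation}
We have $D_aD_b\propto D_{a+b}$ and $D_aD_b=[a,b]D_bD_a$, where $[a,b]$ is a nondegenerate alternating bicharacter. For a subgroup $S$, let $S^\perp$ be the set of $a$ with $[a,b]=1$ for all $b\in S$.

\begin{definition}
\mbox{}
\begin{itemize}
\item[(1)]
A subgroup $S$ is isotropic if $S\subseteq S^\perp$. A joint eigenspace of the $D_a$, $a\in S$, is then called a (stabilizer) code with group $S$. A unit vector which spans a code is a stabilizer state.
\item[(2)]
For a unit vector $f$, let $W_a=|\bra fD_a\ket f|^2$. The stabilizer entropies \cite{LOH,WL} of order $\alpha>0$ and the stabilizer purity are
\begin{equation}
M_\alpha(f)=\frac1{1-\alpha}\ln\Big(\frac1n\sum_aW_a^\alpha\Big);\quad
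M_1(f)=-\frac1n\sum_aW_a\ln W_a;\quad P(f)=\frac1n\sum_aW_a^2 .
\end{equation}
The linear stabilizer entropy is $1-P(f)$.
\end{itemize}
\end{definition}

We use the following standard facts (see, e.g., \cite{GW,PSV}). For every operator $X$,
\begin{equation}\label{orth}
\sum_a|\Tr(D_aX)|^2=n\|X\|_2^2;\qquad\sum_aD_aXD_a^\dagger=n(\Tr X){\bf 1}.
\end{equation}
Subgroups obey $|S||S^\perp|=n^2$ and $(S\cap S')^\perp=S^\perp+S'^\perp$. An isotropic $S$ has $|S|$ codes, each of dimension $n/|S|$, and $V(G)/S^\perp$ permutes them simply transitively.

In particular, a stabilizer state $s$ has a group $L=L^\perp$ of order $n$. The vectors $e_h\propto D_as$, with labels $h=a+L\in V(G)/L$, form the {\em stabilizer basis} of $s$. All its members have the group $L$. Up to phases, two stabilizer bases are therefore equal or disjoint. For a unit vector $t$ we write $p_h=|\langle e_h|t\rangle|^2$, and we call $Y=\{h\,|\,p_h\ne0\}$ the support of $t$ relative to $s$. The next lemma is also known.

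\begin{lemma}\label{basic}
\mbox{}
\begin{itemize}
\item[(1)]
$M_\alpha(f)=0$ if and only if $f$ is a stabilizer state.
\item[(2)]
If $t$ is a stabilizer state with group $L'$, then $p_h$ is uniform on a coset of $(L+L')/L$.
\end{itemize}
\end{lemma}
\begin{proof}
\mbox{}
\begin{itemize}
\item[(1)]
The $W_a$ lie in $[0,1]$ and have sum $n$. So $M_\alpha(f)=0$ exactly when $n$ of them equal $1$, that is, when $f$ is an eigenvector of $n$ displacement operators.
\item[(2)]
The $D_a$ with $a\in L'$ translate the labels and fix $t$ up to a phase. So $p$ is invariant under $(L+L')/L$. Since $t$ is a joint eigenvector for $L\cap L'$, its support lies in one coset of $(L\cap L')^\perp/L=(L+L')/L$.
\end{itemize}
\end{proof}

\section{Subsystems and supersystems: Clifford embeddings}

\begin{definition}
Let $J:H(F)\to H(G)$ be a linear isometry.
\begin{itemize}
\item[(1)]
$J$ is a Clifford embedding if its range is a code, with group $S$ say, and $J^\dagger D_aJ$ is a displacement operator of $\Sigma(F)$ up to a phase, for every $a\in S^\perp$.
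\item[(2)]
$M_\alpha$ is ubiquitous under $J$ if $M_\alpha(Jf)=M_\alpha(f)$ for all unit vectors $f$.
\end{itemize}
\end{definition}

Every code is the range of a Clifford embedding of some $\Sigma(F)$. This follows by applying two known results to $S^\perp/S$ (e.g., \cite{PSV}). A finite Abelian group with a nondegenerate alternating bicharacter is isomorphic, with its bicharacter, to some $V(F)$. Its irreducible projective representation with these commutators has dimension $|F|$, and is unique up to phases and unitary equivalence (Stone-von Neumann theorem).

\begin{proposition}\label{cliff}
\mbox{}
\begin{itemize}
\item[(1)]
Every $M_\alpha$ is ubiquitous under every Clifford embedding.
\item[(2)]
A Clifford embedding of $\Sigma(F)$ into $\Sigma(G)$ exists if and only if $F$ is isomorphic to a subgroup of $G$.
\end{itemize}
\end{proposition}
\begin{proof}
\mbox{}
\begin{itemize}
\item[(1)]
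For $a\notin S^\perp$ we have $J^\dagger D_aJ=0$. For $a\in S^\perp$ we have $J^\dagger D_aJ\propto D_{\phi(a)}$, where $\phi$ is a homomorphism. Its kernel contains $S$, and has at most $n/m=|S|$ elements by Eq.(\ref{orth}) with $X=JJ^\dagger$. Since $|S^\perp|=nm$, we get $S^\perp/S\cong V(F)$. So the list of the $W_a$ for $Jf$ consists of $n/m$ copies of the list for $f$, together with zeros.
\item[(2)]
For $F\le G$, the map $\ket g\mapsto\ket g$ is a Clifford embedding with $S^\perp=F\times\widehat G$. For cyclic groups it is the embedding of \cite{V}. Conversely, part (1) shows that $F\times F$ is a subquotient of $G\times G$, and hence isomorphic to a subgroup of it. Now $F$ embeds in $G$ exactly when $|p^jF/p^{j+1}F|\le|p^jG/p^{j+1}G|$ for all primes $p$ and all $j\ge0$. Passing to $F\times F$ and $G\times G$ only squares these numbers.
\end{itemize}
\end{proof}

\section{Ubiquity on average}

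\begin{notation}
Let $K\subseteq H(G)$ be a subspace of dimension $m$, with projector $\Pi$.
\begin{itemize}
\item[(1)]
$\overline P(K)$ is the average of $P(f)$ over the unit vectors of $K$, and
\[
\Lambda(K)=(m+1)(m+2)(m+3)\overline P(K).
\]
The average gap \cite{C} of an isometry $J$ from $H(F)$ onto $K$ is $\Delta(J)=\overline P(H(F))-\overline P(K)$.
\item[(2)]
$d(K)$ is the minimum of $\|\Pi-\Pi_C\|_2$ over the projectors $\Pi_C$ of all codes $C$. Note that $\|\Pi-\Pi_C\|_2^2\ge|m-\dim C|$.
\item[(3)]
$x_a,y_a,z_a,\kappa_a$ are the quantities of section 2 for $B_a=\Pi D_a\Pi$, acting on $K$. Also
\begin{equation}
N=\frac nm;\quad w_a=\frac{x_a^2}{m^2};\quad\epsilon=\frac1N\sum_aw_a(1-w_a).
\end{equation}
\end{itemize}
\end{notation}

Eq.(\ref{orth}) gives $\sum x_a^2=nm$, $\sum w_a=N$ and $\sum y_a=nm^2$. We sum Eq.(\ref{point}) over $a$ and divide by $nm$, to get
\begin{equation}\label{master}
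\Lambda(K)\le3m^2+12m+8-m^2\epsilon+\frac1{nm}\sum_a\kappa_a .
\end{equation}
For the whole space of $\Sigma(F)$ this is an equality, with $\epsilon=0$. In that case $\kappa_a=m^2$ if $2a=0$, and $\kappa_a=0$ otherwise. Therefore
\begin{equation}\label{intr}
\Lambda(H(F))=3m^2+12m+8+r(F)^2 .
\end{equation}
The values for odd dimension, for a single even qudit and for qubits appear in \cite{C}.

\subsection{Subspaces which are close to a code}

We first show that a small $\epsilon$ forces $K$ to be near a code. The strategy of proving that a level set is a subgroup is familiar from the near-extremizers of Young's inequality \cite{Fo}. The case $m=1$ is related to stabilizer testing \cite{GNW}.

\begin{lemma}\label{stab}
Let $\epsilon<1/8$, $S=\{a\,|\,w_a>3/4\}$, and
\[
\epsilon_1=\frac1N\sum_{a\in S}(1-w_a);\qquad\epsilon_2=\frac1N\sum_{a\notin S}w_a .
\]
\begin{itemize}
\item[(1)]
$S$ is an isotropic subgroup, and $\epsilon_1+\epsilon_2\le4\epsilon/3$.
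\item[(2)]
There is a code $C$ with group $S$ such that
\begin{equation}\label{dist}
\dim C=\frac m{1+\epsilon_1-\epsilon_2};\qquad
\|\Pi-\Pi_C\|_2^2\le\frac{m(\epsilon_1+\epsilon_2)}{1+\epsilon_1-\epsilon_2}\le\frac85m\epsilon .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
\mbox{}
\begin{itemize}
\item[(1)]
Consider the space of operators $X=X\Pi$, with the Hilbert-Schmidt scalar product. The unit vectors $\Psi_a=m^{-1/2}D_a\Pi$ satisfy $|\langle\Psi_b|\Psi_a\rangle|^2=w_{a-b}$. By Eq.(\ref{orth}), $\sum_a|\langle\Psi_a|X\rangle|^2=N\|X\|_2^2$.

Fix $b$ with $w_b<1$. Let $\rho_a\le1$ be the squared norm of the projection of $\Psi_a$ on the plane spanned by $\Psi_0,\Psi_b$. Then $\sum\rho_a=2N$. In this plane, let ${\bf p},{\bf q},{\bf r}_a$ be the unit Bloch vectors of $\Psi_0$, of $\Psi_b$ and of that projection (${\bf r}_a$ is arbitrary if $\rho_a=0$). We have
\[
w_a=\tfrac12\rho_a(1+{\bf p}\cdot{\bf r}_a);\quad w_{a-b}=\tfrac12\rho_a(1+{\bf q}\cdot{\bf r}_a);\quad{\bf p}\cdot{\bf q}=2w_b-1 .
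\]
Using $\rho_a\le1$ and $({\bf p}\cdot{\bf r}_a)^2+({\bf q}\cdot{\bf r}_a)^2\le1+|{\bf p}\cdot{\bf q}|$, we get
\begin{align*}
w_a(1-w_a)+w_{a-b}(1-w_{a-b})&\ge\tfrac14\rho_a[2-({\bf p}\cdot{\bf r}_a)^2-({\bf q}\cdot{\bf r}_a)^2]\\
&\ge\tfrac12\rho_a\min(w_b,1-w_b).
\end{align*}
Summation over $a$ gives $\min(w_b,1-w_b)\le2\epsilon<1/4$. So $w_b<1/4$ outside $S$, and $\epsilon_1+\epsilon_2\le4\epsilon/3$ follows from the definition of $\epsilon$.

Let $u(X)=\Tr(\Pi X)/m$. For $a,b\in S$ we have $|u(D_a)u(D_b)|>3/4$, and the Cauchy-Schwarz inequality gives
\[
|u(D_aD_b)-u(D_a)u(D_b)|\le\sqrt{(1-w_a)(1-w_b)}<1/4 .
\]
Hence $w_{a+b}>1/4$, so that $a+b\in S$. Moreover, the arguments of $u(D_aD_b)$ and $u(D_bD_a)$ are both within $\arcsin(1/3)<\pi/4$ of the argument of $u(D_a)u(D_b)$. Thus $[a,b]$ has positive real part. So do all its powers $[ka,b]$, and therefore $[a,b]=1$.
\item[(2)]
We have $\sum_{a\in S}w_a=N(1-\epsilon_2)$ and $|S|=N(1+\epsilon_1-\epsilon_2)$, which gives $\dim C$. As $C$ runs over the codes of $S$, the $u(\Pi_C)$ form a probability distribution. Parseval's identity on $S$ gives
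\[
\max_Cu(\Pi_C)\ge\sum_Cu(\Pi_C)^2=\frac1{|S|}\sum_{a\in S}w_a=\frac{1-\epsilon_2}{1+\epsilon_1-\epsilon_2}.
\]
We insert this in $\|\Pi-\Pi_C\|_2^2=m+\dim C-2m\,u(\Pi_C)$. The last inequality in Eq.(\ref{dist}) uses $\epsilon_2<1/6$.
\end{itemize}
\end{proof}

\subsection{The sharp bound}

\begin{proposition}\label{bound}
Let $K$ be any $m$-dimensional subspace of $H(G)$, and let $r=\min(m,r(G))$.
\begin{itemize}
\item[(1)]
We have
\begin{equation}\label{main}
\overline P(K)\le\frac{3m^2+12m+8+r^2-\frac m8\min(m,\,5d(K)^2)}{(m+1)(m+2)(m+3)} .
\end{equation}
\item[(2)]
$\Lambda(K)=3m^2+12m+8+r^2$ if and only if $K$ is the range of a Clifford embedding of some $\Sigma(F)$ with $r(F)=r$. If $n$ is odd or a power of $2$, such a $K$ exists for every $m|n$.
\end{itemize}
\end{proposition}
\begin{proof}
\mbox{}
\begin{itemize}
\item[(1)]
Lemma \ref{mat}(2) gives $\sum\kappa_a\le nm^3$. The kernel of $a\mapsto2a$ has $r(G)^2$ elements, so lemma \ref{mat}(3) gives $\sum\kappa_a\le\sum x_{2a}^2\le r(G)^2nm$. Eq.(\ref{master}) now yields
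\begin{equation}\label{eps}
\Lambda(K)\le3m^2+12m+8+r^2-m^2\epsilon .
\end{equation}
By lemma \ref{stab}, either $\epsilon\ge1/8$ or $\epsilon\ge5d(K)^2/(8m)$.
\item[(2)]
Equality requires $d(K)=0$, so that $K$ is a code. Its value of $\Lambda$ is then given by proposition \ref{cliff} and Eq.(\ref{intr}). For odd $n$, any subgroup $F$ of order $m$ has $r(F)=r=1$. For $n$ a power of $2$, we choose $F$ of order $m$ which either contains or is contained in $\{g\,|\,2g=0\}$.
\end{itemize}
\end{proof}

\begin{cor}
If $n$ is odd, or if $F={\mathbb Z}(2)^k$, then every isometry $J:H(F)\to H(G)$ has $\Delta(J)\ge0$. In these cases $\Delta(J)=0$ implies that the range is a code, and so $m|n$.
\end{cor}

For qutrits the bound can be made independent of $G$.

\begin{proposition}\label{three}
Every three-dimensional subspace $K$ of $H(G)$ has $\overline P(K)\le3/5$. This value is attained in $H(G)$ if and only if $3|n$ or $4|n$.
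\end{proposition}
\begin{proof}
Lemma \ref{mat}(4) gives $\sum\kappa_a\le3n(1+9\epsilon)$. Eq.(\ref{master}) then gives $\Lambda(K)\le72$, which is the bound.

Suppose that equality holds, and let $Q=\{a\,|\,x_a\ne0\}$. For $a\in Q$ we have $z_a=3$. So $B_a$ is unitary with scalar square, and $D_a$ preserves $K$. For $a,b\in Q$, the trace of $B_aB_bB_a^\dagger=[a,b]B_b$ shows that $[a,b]=1$. Then $B_{a+b}$ is also unitary with scalar square, and its trace is non-zero because $3$ is odd. Thus $Q$ is an isotropic subgroup, which acts in some basis of $K$ by diagonal sign matrices, up to phases. The subgroup $S=\{a\,|\,x_a=3\}$ has index $j\in\{1,2,4\}$ in $Q$, and $x_a=1$ on the rest of $Q$. Hence $3n=\sum x_a^2=(8+j)|S|$. Since $|S|$ divides $n$, we get $n=3|S|$ or $n=4|S|$.

Conversely, if $3|n$ a code attains the bound. If $4|n$, proposition \ref{cliff} reduces the claim to $n=4$. Both groups of order $4$ have a stabilizer basis with label group $V(G)/L\cong{\mathbb Z}(2)^2$ (for ${\mathbb Z}(4)$, take $L=2V(G)$). Let $K$ be spanned by three of its members. The right hand side of Eq.(\ref{24}) is $360$ for $a=0$, it is $72$ for the other three $a\in L$, and it is $24$ for the twelve $a\notin L$. So $\overline P(K)=864/(4\cdot360)=3/5$.
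\end{proof}

\subsection{Systems with variables in ${\mathbb Z}(n)$}

\begin{proposition}\label{cyclic}
Let $2\le m\le n$, and let $J$ be any isometry from $\Sigma(m)$ into $\Sigma(n)$.
\begin{itemize}
\item[(1)]
$\Delta(J)\ge0$.
\item[(2)]
For $m\ne3$, $\Delta(J)=0$ if and only if the range of $J$ is a code.
\item[(3)]
An isometry with $\Delta(J)=0$ exists if and only if $m|n$, or $m=3$ and $4|n$.
\end{itemize}
\end{proposition}
\begin{proof}
Subgroups of ${\mathbb Z}(n)$ are cyclic. So every $m$-dimensional code is the range of a Clifford embedding of $\Sigma(m)$, and has $\Delta=0$. The case $m=3$ is proposition \ref{three}. If $n$ is odd or $m$ is even, then $r({\mathbb Z}(m))\ge r({\mathbb Z}(n))$, and proposition \ref{bound} gives all the claims.

There remains the case of even $n$ and odd $m\ge5$. We assume that the range $K$ has $\Lambda(K)\ge3m^2+12m+9$, and we show that it is a code. Eq.(\ref{eps}) gives $\epsilon\le3/m^2<1/8$. The code $C$ of lemma \ref{stab} satisfies $\|\Pi-\Pi_C\|_2^2\le24/(5m)<1$, and so $\dim C=m$. That lemma then gives
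\[
|S|=N;\qquad\epsilon_1=\epsilon_2\le2\epsilon/3;\qquad\|\Pi-\Pi_C\|_2^2\le4m\epsilon/3\le4/m .
\]
For $a\notin S^\perp$ we have $\Pi_CD_a\Pi_C=0$. Hence $y_a\le4\|\Pi-\Pi_C\|_2^2\le16/m\le2m/3$, and $\kappa_a\le0$ by lemma \ref{mat}(2).

The group $S^\perp/S$ has odd order $m^2$, so $a\in S^\perp\setminus S$ implies $2a\notin S$. The map $a\mapsto2a$ is at most four-to-one. Therefore
\[
\sum_a\kappa_a\le\sum_{a\in S^\perp}x_{2a}^2\le m^2|S|+4m^2N\epsilon_2\le nm(1+8\epsilon/3).
\]
Eq.(\ref{master}) now gives $\Lambda(K)\le3m^2+12m+9-(m^2-8/3)\epsilon$. Thus $\epsilon=0$ and $K=C$.
\end{proof}

\section{Ubiquity for every state}

The average gap depends only on the range of $J$, and it cannot distinguish ${\mathbb Z}(9)$ from ${\mathbb Z}(3)^2$. To recover the group and the map itself, we study $M_\alpha$ near its zeros. By lemma \ref{basic}, if $M_\alpha$ is ubiquitous under $J$, then $f$ is a stabilizer state exactly when $Jf$ is one.

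\subsection{The entropy near a stabilizer state}

Let $c_\alpha=\frac1{2\pi}\int_0^{2\pi}|1+e^{i\theta}|^{2\alpha}d\theta$, and
\begin{equation}
\lambda_\alpha=\begin{cases}(c_\alpha/2)^{1/(\alpha-1)}&0<\alpha<2\\2&\alpha=2\\2-1/\alpha&\alpha>2,\end{cases}
\end{equation}
where the limit is taken at $\alpha=1$. The function $\ln c_\alpha$ is strictly convex, with $c_0=1$, $c_1=2$, $c_2=6$. For $\alpha<2$, $\ln\lambda_\alpha$ is the slope of its chord between $1$ and $\alpha$, and so $2<\lambda_\alpha<3$. Consequently {\em $\lambda_\alpha>1$ for all $\alpha$, and $\lambda_\alpha$ is an integer only for $\alpha=2$.}

Let $s$ be a stabilizer state and $t$ a unit vector orthogonal to it, with distribution $p_h$ and support $Y$. We define
\begin{equation}
T(s,t)=\sum_h(p_h^2+p_hp_{-h}).
\end{equation}
If $t$ is also a stabilizer state, $Y$ is a coset, and it is equal to $-Y$ or disjoint from it. We then define
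\begin{equation}
\nu_\alpha(s,t)=\begin{cases}|Y|/\lambda_\alpha&Y=-Y\\|Y|&Y\cap(-Y)=\emptyset.\end{cases}
\end{equation}

\begin{lemma}\label{local}
If $M_\alpha$ is ubiquitous under $J$, then $\nu_\alpha(Js,Jt)=\nu_\alpha(s,t)$ for all orthogonal stabilizer states $s,t$. For $\alpha=2$, also $T(Js,Jt)=T(s,t)$ for every unit vector $t$ orthogonal to $s$.
\end{lemma}
\begin{proof}
Let $\Phi(w)=w^\alpha$ for $\alpha\ne1$, and $\Phi(w)=w\ln w$ for $\alpha=1$. In any system, of dimension $n$ say, consider $f=s+\tau e^{i\theta}t$ with $\tau>0$, and
\[
I(\tau)=\frac1{2\pi}\int_0^{2\pi}\frac1n\sum_a\Phi\big(|\bra fD_a\ket f|^2\big)\,d\theta .
\]
The integrand is determined by $\|f\|$ and $M_\alpha(f/\|f\|)$. So $I(\tau)$ is the same for $(s,t)$ and $(Js,Jt)$. We expand it for $\tau\to0$.

For $a$ in the group $L$ of $s$, we have $|\bra fD_a\ket f|=|1+\tau^2\gamma(a)|$, where $\gamma(a)=\sum_hp_h[a,h]$. The averages of $\gamma$, $|\gamma|^2$, $\gamma^2$ over $L$ are $0$, $\sum p_h^2$, $\sum p_hp_{-h}$. For $\alpha\ne1$, these $a$ contribute
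\begin{equation}\label{diag}
1+\tau^4\Big[\alpha^2\sum p_h^2+\alpha(\alpha-1)\sum p_hp_{-h}\Big]+O(\tau^6).
\end{equation}
For $\alpha=1$, they contribute $O(\tau^4)$.

For each of the $n$ elements $a$ of a class $h\ne0$,
\[
\bra fD_a\ket f=\tau\big(e^{-i\theta}\bra tD_a\ket s+e^{i\theta}\bra sD_a\ket t\big)+O(\tau^2),
\]
and the two matrix elements have moduli $\sqrt{p_h}$ and $\sqrt{p_{-h}}$. These classes contribute
\begin{equation}\label{off}
\sum_{h\ne0}\frac1{2\pi}\int_0^{2\pi}\Phi\big(\tau^2|\sqrt{p_h}+e^{i\theta}\sqrt{p_{-h}}|^2\big)\,d\theta+o(\tau^{2\alpha}).
\end{equation}
For $\alpha=2$, the sum in Eq.(\ref{off}) is $\tau^4\sum(2p_h^2+4p_hp_{-h})$. Hence $I(\tau)=1+6\tau^4T(s,t)+o(\tau^4)$, which determines $T$.

If $t$ is a stabilizer state, then $p_h=1/|Y|$ on $Y$. With $\nu=\nu_\alpha(s,t)$, Eqs.(\ref{diag}),(\ref{off}) give
\[
I(\tau)=\begin{cases}
1+2\nu^{1-\alpha}\tau^{2\alpha}+o(\tau^{2\alpha})&0<\alpha<2,\;\alpha\ne1\\
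2\tau^2\ln(\tau^2/\nu)+o(\tau^2)&\alpha=1\\
1+6\tau^4/\nu+o(\tau^4)&\alpha=2\\
1+\alpha^2\tau^4/\nu+o(\tau^4)&\alpha>2.
\end{cases}
\]
In each case $I(\tau)$ determines $\nu$.
\end{proof}

\begin{lemma}\label{bases}
Let $M_\alpha$ be ubiquitous under $J$, and let $\{e_h\}$ and $\{e'_k\}$ be the stabilizer bases of $s$ and $Js$.
\begin{itemize}
\item[(1)]
$Je_h\propto e'_k$ for some $k$, unless $\alpha=2$ and $h$ has order $4$. If $h$ has order $2$, so does $k$.
\item[(2)]
In all cases, the range of $J$ is spanned by some of the $e'_k$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h\ne0$, and let $Y$ be the support of $Je_h$ relative to $Js$. If $2h=0$, then $\nu_\alpha(Js,Je_h)=1/\lambda_\alpha<1$. This forces $Y=-Y$ and $|Y|=1$.

If $2h\ne0$, then $\nu_\alpha(Js,Je_h)=1$. So either $|Y|=1$, or else $Y=-Y$ and $|Y|=\lambda_\alpha$. Consider the second alternative, which requires $\alpha=2$ and $|Y|=2$. The support $Y'$ of $Je_{-h}$ likewise has at most two elements. If $Y'$ were disjoint from $Y=-Y$, the vector $t=(e_h+e_{-h})/\sqrt2$ would have $T(s,t)=1$ and $T(Js,Jt)=1/4+1/4$, contrary to lemma \ref{local}. The supports of orthogonal vectors cannot meet in exactly one point, and so $Y'=Y$.

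Thus $J$ maps the plane of $e_h,e_{-h}$ onto the plane of the $e'_k$ with $k\in Y$. This proves (2). For $k\in Y$, the vector $J^\dagger e'_k$ is a stabilizer state with support $\{h,-h\}$. This set is therefore a coset, so $4h=0$. This proves (1).
\end{proof}

\subsection{An exceptional symmetry of $\Sigma(4)$}

In $\Sigma(4)$, the stabilizer basis with group $2V({\mathbb Z}(4))$ is
\begin{equation}
v_0,v_1=\frac{\ket0\pm\ket2}{\sqrt2};\qquad v_2,v_3=\frac{\ket1\pm\ket3}{\sqrt2}.
\end{equation}
This is the basis in which the Clifford group is monomial \cite{Mono}. Let $E={\rm diag}(1,1,1,i)$ in this basis.

\begin{lemma}\label{E}
$E$ preserves $M_2$, but it is not a Clifford unitary.
\end{lemma}
\begin{proof}
$E$ fixes $\ket0$, while $E\ket1$ is not a position state. Clifford unitaries map stabilizer bases to stabilizer bases, so $E$ is not one of them.

Let $f=\sum f_jv_j$, $\zeta=e^{i\pi/4}$, $X\ket g=\ket{g+1}$ and $Z\ket g=i^g\ket g$. For the four operators $Z^{2k}X^{2l}$, the $W_a$ depend only on the $|f_j|$. The other twelve form three sets: $Z^kX^l$ with $(k,l)$ equal to $(1,0)$, $(0,1)$ or $(1,1)$ modulo $2$. Direct substitution shows that in each set $W_a$ takes the values
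\[
4[(\re u)^2+(\re v)^2]\quad{\rm and}\quad4[(\im u)^2+(\im v)^2]
\]
twice each, where respectively
\[
(u,v)=(\bar f_0f_1,\;\bar f_2f_3),\quad(\bar f_0f_2,\;i\bar f_1f_3),\quad(\bar\zeta\bar f_1f_2,\;\zeta\bar f_0f_3).
\]
Each set contributes $16[(|u|^2+|v|^2)^2+(\re u^2+\re v^2)^2]$ to $\sum W_a^2$. The operator $E$ replaces $v$ by $iv$, so it only changes the sign of the cross terms $\re(u^2)\,\re(v^2)$. With $q_j=f_j^2$, the sum of these three terms is
\[
\re(\bar q_0q_1)\re(\bar q_2q_3)-\re(\bar q_0q_2)\re(\bar q_1q_3)-\im(\bar q_1q_2)\im(\bar q_0q_3).
\]
This vanishes by the Binet-Cauchy identity for four vectors in ${\mathbb R}^2$.
\end{proof}

\begin{remark}
$E$ permutes the stabilizer states, so the criterion of \cite{YE} does not extend to all composite dimensions. A related peculiarity of dimension four is known from the study of symmetric informationally complete measurements: its Clifford group contains a second normal copy of the Heisenberg-Weyl group \cite{ZTE}.
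\end{remark}

\subsection{Classification of the embeddings}

\begin{proposition}\label{rigid}
Let $J:H(F)\to H(G)$ be an isometry under which $M_\alpha$ is ubiquitous, for some $\alpha>0$.
\begin{itemize}
\item[(1)]
The range $K$ of $J$ is a code.
\item[(2)]
If $\alpha\ne2$, or if the exponent of $F$ is not $4$, then $J$ is a Clifford embedding.
\item[(3)]
In all cases, $K$ is the range of a Clifford embedding of $\Sigma(F)$, and $F$ is isomorphic to a subgroup of $G$.
\item[(4)]
For $\alpha=2$ and $F={\mathbb Z}(4)$, the possible $J$ are exactly the maps $J'$ and $J'E$, where $J'$ is a Clifford embedding.
\end{itemize}
\end{proposition}
\begin{proof}
Let $s=\ket0$ and $t=m^{-1/2}\sum_{g\in F}\ket g$. Let $L,L'$ be the groups of $Js,Jt$, and let $S=L\cap L'$. Since $|\langle Js|Jt\rangle|^2=1/m$, lemma \ref{basic} gives $|S|=n/m$. Also $S^\perp=L+L'$.
\begin{itemize}
\item[(1)]
The code $C$ with group $S$ which contains $Jt$ has dimension $m$. The vectors $D_aJt$ with $a\in L$ lie in $C$, and they include $|L/S|=m$ orthogonal vectors. They also lie in $K$, because these $D_a$ preserve $K$ by lemma \ref{bases}(2). So $K=C$.
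\item[(2)]
We first show that all the $J\ket g$ belong to one stabilizer basis. Lemma \ref{bases}, applied at $\ket g$, puts $J\ket g$ and $J\ket{g+h}$ in the same basis, unless $\alpha=2$ and $h$ has order $4$. In that case the hypothesis provides $h'\in F$ with $4h'\ne0$. Neither $h+h'$ nor $-h'$ has order $4$, and we pass through $J\ket{g+h+h'}$. The same argument applies to the momentum states $Z(\chi)t$, because $\widehat F\cong F$.

Let $a\in L$. The vector $D_aJt$ belongs to the stabilizer basis of $Jt$ and lies in $K$. Since $K$ is spanned by the members $JZ(\chi)t$ of that basis, $J^\dagger D_aJt\propto Z(\chi)t$ for some $\chi$. Both $J^\dagger D_aJ$ and $Z(\chi)$ are diagonal in the position basis, and no component of $t$ vanishes. Hence $J^\dagger D_aJ\propto Z(\chi)$.

Exchanging position and momentum, we find that for $a\in L'$ there is a $g$ with $J^\dagger D_aJ\propto X(g)$. Products of these operators cover all of $S^\perp=L+L'$.
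\item[(3)]
By part (2) and proposition \ref{cliff}, we may assume that $\alpha=2$ and that $F$ has exponent $4$. By part (1), $J=J'U$, where $J'$ is a Clifford embedding of some $\Sigma(F')$, and $U:H(F)\to H(F')$ is a unitary which preserves $M_2$. The exponent of $F'$ is also $4$, since otherwise part (2) for $U^\dagger$ would give $F'\cong F$. Eq.(\ref{intr}) gives $r(F)=r(F')$. A group ${\mathbb Z}(4)^k\times{\mathbb Z}(2)^l$ is determined by its order $2^{2k+l}$ and by $r=2^{k+l}$. Therefore $F\cong F'$, and we apply proposition \ref{cliff}.
\item[(4)]
By part (3), it is enough to find the group $\Gamma$ of unitaries of $\Sigma(4)$ which preserve $M_2$, modulo phases. The basis $\{v_j\}$ is the only stabilizer basis in which all non-zero labels have order $2$. By lemma \ref{bases}(1), $\Gamma$ permutes its members up to phases.

The plane of $v_0,v_j$ is a two-dimensional code, and hence a Clifford copy of a qubit. Besides $v_0$ and $v_j$ it contains four stabilizer states, whose relative phases differ by powers of $i$. A diagonal element of $\Gamma$ permutes these four states, so its entries are powers of $i$ up to a common phase. Hence $|\Gamma|\le4!\cdot4^3=1536$. The Clifford group of $\Sigma(4)$ modulo phases has order $768$ \cite{ZTE}. By lemma \ref{E} it has index $2$ in $\Gamma$, and $E$ represents the other coset.
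\end{itemize}
\end{proof}

\section{The partial order and its topology}

\begin{definition}
We write $\Sigma(F)\prec_\alpha\Sigma(G)$ if $M_\alpha$ is ubiquitous under some isometry from $H(F)$ into $H(G)$. Systems with isomorphic groups are identified. A set of systems is open if, together with $\Sigma(G)$, it contains every $\Sigma(F)\prec_\alpha\Sigma(G)$.
\end{definition}

\begin{cor}
For every $\alpha>0$:
\begin{itemize}
\item[(1)]
$\Sigma(F)\prec_\alpha\Sigma(G)$ if and only if $F$ is isomorphic to a subgroup of $G$. This is a directed partial order which does not depend on $\alpha$, and its topology is $T_0$.
\item[(2)]
$\Sigma(m)\prec_\alpha\Sigma(n)$ if and only if $m|n$. The induced topology on $\{\Sigma(2),\Sigma(3),\dots\}$ is the divisor topology of \cite{V}.
\end{itemize}
\end{cor}
\begin{proof}
The description of $\prec_\alpha$ follows from propositions \ref{cliff} and \ref{rigid}(3). The system $\Sigma(F\times G)$ is an upper bound of $\Sigma(F)$ and $\Sigma(G)$. Antisymmetry gives the $T_0$ property. Part (2) is the special case of cyclic groups.
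\end{proof}

Physically, a subsystem is a system whose states can all be stored in the larger one with no change in their stabilizer entropy. For example, $\Sigma(4)$ cannot be stored in this way in any number of qubits, nor $\Sigma(9)$ in any number of qutrits.

\section{Discussion}

In \cite{V}, divisibility is a sufficient condition for the existence of embeddings which preserve the Weyl function. We have shown that a single entropy of that function makes the condition necessary, in every dimension, and that the subgroup relation plays the same role for all finite Abelian groups. The same entropy identifies the embeddings as the Clifford ones, except for $\alpha=2$ and exponent $4$, where an exception really occurs.

We have also bounded the effect of all other embeddings on the mean stabilizer purity. Some of the resulting optimal values are collected in table \ref{tab}. The negative gaps found in \cite{C} have an arithmetic origin. By Eqs.(\ref{intr}) and (\ref{main}), a negative gap requires that $G$ have more elements of order two than $F$, and its size is at most $[r(G)^2-r(F)^2]/[(m+1)(m+2)(m+3)]$.

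Three questions remain open. For $\alpha=2$ and non-cyclic $F$ of exponent $4$, we have determined the order and the ranges of the embeddings, but we have not listed the embeddings. Our bounds on averages concern only $\alpha=2$. Finally, in the cases where none of our bounds is attained (for example $m\nmid n$ with $m\ne3$), we have not found the exact optimum.

\begin{table}[htbp]
\caption{The largest mean stabilizer purity of an $m$-dimensional subspace of $H(G)$, where $|G|=n$.}
\label{tab}
\centering
\begin{tabular}{|c|c|c|}\hline
$G$&$m$&$\max\overline P(K)$\\ \hline
$n$ odd&$m|n$&$3/(m+2)$\\ \hline
${\mathbb Z}(n)$&$m|n$, $m$ odd&$3/(m+2)$\\ \hline
${\mathbb Z}(n)$&$m|n$, $m$ even&$3(m+2)/[(m+1)(m+3)]$\\ \hline
${\mathbb Z}(2)^k$&$m|n$&$4/(m+3)$\\ \hline
$3|n$ or $4|n$&$3$&$3/5$\\ \hline
\end{tabular}
\end{table}

\end{document}
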